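\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Gabor frames for odd rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lyubarskii and Nes, an odd window in the Feichtinger algebra generates no Gabor frame on the hyperbolas $\alpha\beta=(n-1)/n$. We prove that for a rational window with simple imaginary poles every other hyperbola $\alpha\beta=p/q<1$ contains only finitely many non-frame points. This determines the frame sets of a wide class of odd rational windows up to a discrete set, which in general cannot be omitted. For the window $x/((x^2+1)(x^2+4))$ and algebraic $\alpha$ or $\beta$ we obtain a frame if and only if $\alpha\beta<1$ and $\alpha\beta\neq(n-1)/n$. We also find rational windows for which this description holds for all $\alpha$ and $\beta$.
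\end{abstract}

\maketitle

\section{Introduction and main results}

We consider Gabor systems whose window is a rational function with simple poles on the imaginary axis,
\begin{equation}\label{win}
g(x)=\sum_{l=1}^N\frac{a_l}{x-iw_l},\qquad a_l\in\CC\setminus\{0\},\quad w_l\in\R\setminus\{0\},\quad w_1<\dots<w_N.
\end{equation}
We show that the condition $q\geq p+2$, which decides the frame property of the first Hermite function for $\alpha\beta=p/q$, plays the same role for odd windows of this form, apart from isolated points. We also study when such points occur.

\subsection{Gabor systems and frame sets}
For $g\in L^2(\R)$ and $\alpha,\beta>0$ put
$$
\G(g;\alpha,\beta)=\{g_{j,k}\}_{j,k\in\Z},\qquad g_{j,k}(x)=e^{2\pi i\beta kx}g(x-\alpha j).
$$
This system is a \emph{frame} if $\sum_{j,k}|\langle f,g_{j,k}\rangle|^2\asymp\|f\|^2$ for $f\in L^2(\R)$. The pairs $(\alpha,\beta)$ for which this happens form the \emph{frame set} $\F(g)$. If $g$ belongs to the Feichtinger algebra $M^1(\R)$, then the density theorem and the Balian--Low theorem give
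$$
\F(g)\subset\Pi:=\{(\alpha,\beta):\ \alpha,\beta>0,\ \alpha\beta<1\},
$$
see \cite{Gro}. A window \eqref{win} is in $M^1(\R)$ exactly when it is integrable, that is, when $\sum a_l=0$.

The equality $\F(g)=\Pi$ holds for the Gaussian \cite{L,S,SW}. It was extended to large classes of totally positive functions in \cite{GS,GRS}, and the totally positive case was completed in \cite{DGLST}. For the windows \eqref{win} an important role is played by the function
\begin{equation}\label{m}
m(s)=\sum_{l=1}^Na_le^{2\pi w_ls}.
\end{equation}
Belov, Kulikov and Lyubarskii \cite{BKL} proved that if $m(s)\neq0$ for $s>0$, then $\F(g)$ contains all points of $\Pi$ with irrational $\alpha\beta$.

\subsection{Odd windows}
Lyubarskii and Nes \cite{LN} discovered that the frame set of an odd function $g\in M^1(\R)$ is disjoint from
$$
\HH=\bigcup_{n\geq2}\Bigl\{(\alpha,\beta)\in\Pi:\ \alpha\beta=\frac{n-1}{n}\Bigr\};
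$$
see also \cite{UZ}. They conjectured that the first Hermite function has the largest frame set that this allows, namely $\Pi\setminus\HH$. The conjecture was recently proved by Faulhuber and Petersen \cite{FP}, and for rational $\alpha\beta$ by Liehr, Shafkulovska and Taylor \cite{LST}. These proofs depend on the Gaussian factor, as do the related results in \cite{Lem}.

It is natural to ask whether $\HH$ is the only obstruction for other odd windows. For rational functions this question was taken up by Ghosh \cite{Gh}, who considered
\begin{equation}\label{ghosh}
g_1(x)=\frac{x}{(x^2+1)(x^2+4)}
\end{equation}
and proved that $\F(g_1)$ contains all points of $\Pi\setminus\HH$ with rational $\alpha\beta\leq5/7$. The proof treats several ranges of $\alpha\beta$ separately, and it leaves open the rational values between $5/7$ and $1$.

\subsection{Main results}
Our first theorem needs no assumption on the parity of $g$ or on the function $m$.

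\begin{theorem}\label{hyp}
Let $g$ be of the form \eqref{win}, and let $p,q$ be coprime positive integers with $q\geq p+2$. Then $\G(g;\alpha,\beta)$ is a frame for all but finitely many points of the hyperbola $\alpha\beta=p/q$.
\end{theorem}

By \cite{LN} this is false for $q=p+1$. For odd windows we arrive at the following description.

\begin{theorem}\label{odd}
Let $g$ be an odd integrable function of the form \eqref{win} such that $m(s)\neq0$ for $s>0$. Then
$$
\F(g)=\Pi\setminus\bigl(\HH\cup E(g)\bigr),
$$
where the set $E(g)\subset\Pi\setminus\HH$ has no accumulation points in $\Pi$, and $\alpha\beta\in\Q$ for all $(\alpha,\beta)\in E(g)$.
\end{theorem}

In particular, if $\beta$ lies outside a countable set, then $\G(g;\alpha,\beta)$ is a frame exactly when $(\alpha,\beta)\in\Pi\setminus\HH$.

\subsection{Algebraic parameters}
If the poles are commensurable, the exceptional points obey an arithmetic restriction.

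\begin{theorem}\label{arith}
Let $g$ be as in Theorem \ref{odd}. Assume that all $a_l$ are algebraic and that all $w_l$ are integer multiples of some $w>0$. Then $e^{2\pi w\beta}$ is algebraic for every $(\alpha,\beta)\in E(g)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\geq2$, $0<v_1<\dots<v_d$, and
\begin{equation}\label{tp}
g(x)=\frac{x}{(x^2+v_1^2)\cdots(x^2+v_d^2)}.
\end{equation}
Then $g$ satisfies the assumptions of Theorem \ref{odd}. If all $v_l$ are rational and one of the numbers $\alpha,\beta$ is algebraic, then
$$
\G(g;\alpha,\beta)\ \text{is a frame}\quad\Longleftrightarrow\quad \alpha\beta<1\ \text{ and }\ \alpha\beta\neq\frac{n-1}{n},\quad n=2,3,\dots
$$
\end{corollary}

This includes the window \eqref{ghosh}, with no restriction on the density. Up to constant factors, the Fourier transforms of the functions \eqref{tp} are derivatives of even totally positive functions of finite type, just as the first Hermite function is the derivative of the Gaussian.

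\subsection{The exceptional set}
There are rational windows with exactly the same frame set as the first Hermite function.

\begin{theorem}\label{exact}
For almost every $\vartheta\in\CC$ the frame set of
$$
\frac{x}{(x^2+1)(x^2+4)}+\frac{\vartheta x}{(x^2+2)(x^2+8)}
$$
is equal to $\Pi\setminus\HH$.
\end{theorem}

However, the set $E(g)$ cannot be removed from Theorem \ref{odd}.

\begin{proposition}\label{example}
There is a real window $g$ satisfying the assumptions of Theorem \ref{odd} for which $E(g)\neq\emptyset$.
\end{proposition}

\subsection{Concluding remarks}
\subsubsection*{What remains open}
We do not prove that $E(g)$ is empty for the windows \eqref{tp}. For \eqref{ghosh}, our results together with \cite{Gh} leave undecided only countably many points. At these points $\alpha\beta>5/7$ is rational and $e^{2\pi\beta}$ is algebraic. We also do not treat multiple poles.

\subsubsection*{The method}
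Failure of the frame property produces an exponential spline with too many zeros. We let the knots and the zeros become complex, and count the zeros when the knots are far apart. The count is a Newton polygon analogue of the Budan--Fourier theorem for splines \cite{BS}. An argument of Hartogs carries the information back to arbitrary knots. The passage from Theorem \ref{hyp} to Theorem \ref{odd} uses the method developed in \cite{BKL} for irrational densities. Transcendental parameters have been used before to keep minors of finite Gabor matrices from vanishing, see \cite{Mal}.

\subsection{The structure of the paper}
Section \ref{Scrit} reduces the frame property to a recurrence for exponential sums. Theorem \ref{hyp} is proved in Section \ref{Shyp} and Theorem \ref{odd} in Section \ref{Sodd}. The remaining statements are proved in Section \ref{Sother}.

We write $A\asymp B$ if the ratio $A/B$ stays between two positive constants. We put $\CC^*=\CC\setminus\{0\}$ and $\T=\{|z|=1\}$. The standard facts on analytic sets that we use can be found in \cite{Ch}.

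\section{Frame criterion}\label{Scrit}

\subsection{Two known criteria}
By a theorem of Ron and Shen \cite{RS}, $\G(\varphi;a,b)$ is a frame if and only if
\begin{equation}\label{RS}
\sum_{j\in\Z}\Bigl|\sum_{k\in\Z}c_k\,\varphi\Bigl(\xi+ja-\frac kb\Bigr)\Bigr|^2\asymp\sum_{k\in\Z}|c_k|^2,\qquad c\in\ell^2(\Z),
\end{equation}
for almost all $\xi\in\R$, with constants independent of $\xi$. We will also use the following result of Gr\"ochenig, Romero and St\"ockler \cite[Theorems 2.1 and 3.3]{GRS}.

\begin{proposition}\label{GRS}
Let $\varphi$ be continuous with $\sum_k\max_{[k,k+1]}|\varphi|<\infty$, and assume that $\hat\varphi$ does not vanish identically on any coset of $b\Z$. Then $\G(\varphi;a,b)$ is a frame if and only if, for every $\xi\in\R$, the only bounded sequence $c$ such that $\sum_kc_k\varphi(\xi+ja-k/b)=0$ for all $j\in\Z$ is $c=0$.
\end{proposition}

\subsection{Exponential splines}
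Put $\lambda_l=2\pi w_l$, and let $\EE$ be the linear span of $e^{\lambda_1s},\dots,e^{\lambda_Ns}$. Let
$$
h_+(s)=\sum_{\lambda_l<0}a_le^{\lambda_ls},\qquad h_-(s)=-\sum_{\lambda_l>0}a_le^{\lambda_ls},
$$
so that $h_+-h_-=m$. Let $h$ be equal to $h_+$ for $s>0$ and to $h_-$ for $s<0$. The residue theorem gives
$$
\hat g(s)=\int_\R g(x)e^{-2\pi ixs}\,dx=-2\pi i\,h(s).
$$
Hence $\G(g;\alpha,\beta)$ is a frame if and only if $\G(h;\beta,\alpha)$ is.

Put $t=1/\alpha$. For a bounded sequence $c$, the function $\sum_nc_nh(s-nt)$ coincides on the interval $(kt,(k+1)t)$ with
\begin{equation}\label{pieces}
f_k(s)=\sum_{n\leq k}c_nh_+(s-nt)+\sum_{n>k}c_nh_-(s-nt).
\end{equation}
Both series converge in $\EE$, and
\begin{equation}\label{S1}
f_k(s)-f_{k-1}(s)=c_k\,m(s-kt).
\end{equation}

\subsection{Rational densities}
Fix coprime positive integers $p<q$. For $j\in\Z$ write
$$
jp=\kappa(j)q+r_j,\qquad \kappa(j)\in\Z,\quad 0\leq r_j<q,
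$$
and put
\begin{equation}\label{sj}
s_j=\xi+\frac{jp}{q}\,t=\kappa(j)t+\xi+\frac{r_j}{q}\,t.
\end{equation}
The function $\kappa$ has increments $0$ and $1$ and takes all integer values. We supplement \eqref{S1} with the conditions
\begin{gather}
f_{\kappa(j)}(s_j)=0,\qquad j\in\Z,\label{S2}\\
f_{k+p}(s+pt)=zf_k(s),\qquad k\in\Z.\label{S3}
\end{gather}
These relations make sense for complex parameters. We call a triple $(t,\xi,z)\in\CC^2\times\CC^*$ \emph{singular} if there are functions $f_k\in\EE$, $k\in\Z$, not all zero, and numbers $c_k\in\CC$ satisfying \eqref{S1}, \eqref{S2} and \eqref{S3}. We call a triple \emph{admissible} if $t>0$, $\xi\in[0,t/q]$ and $z\in\T$.

Let $(t,\xi,z)$ be admissible. Extend a vector $(c_0,\dots,c_{p-1})$ by the rule $c_{k+p}=zc_k$, define $f_k$ by \eqref{pieces}, and put
$$
M(t,\xi,z)\,c=\bigl(f_{\kappa(j)}(s_j)\bigr)_{j=0}^{q-1}.
$$
The $q\times p$ matrix $M$ is a version of the Zibulski--Zeevi matrix \cite{ZZ}. It depends continuously on $(\xi,z)$ and linearly on $g$.

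\begin{proposition}\label{crit}
{\rm (i)} An admissible triple is singular if and only if $M(t,\xi,z)$ is not injective.

{\rm (ii)} If $\alpha\beta=p/q$ and $\G(g;\alpha,\beta)$ is not a frame, then there is an admissible singular triple with $t=1/\alpha$.
\end{proposition}

\begin{proof}
(i) If $Mc=0$ and $c\neq0$, then the functions \eqref{pieces} satisfy \eqref{S1}, \eqref{S2}, \eqref{S3}, and by \eqref{S1} they are not all zero. Conversely, let $(f_k)$, $(c_k)$ be a non-zero solution. Then $c_{k+p}=zc_k$. The difference between $f_k$ and the right-hand side of \eqref{pieces} is a function $f\in\EE$ which does not depend on $k$ and satisfies $f(s+pt)=zf(s)$. Since $|e^{\lambda_lpt}|\neq1$, we get $f=0$. Thus $c\neq0$ and $Mc=0$.

(ii) Consider the operator $c\mapsto\bigl(\sum_kc_kh(\xi+j\beta-kt)\bigr)_{j}$ from \eqref{RS}. Adding $\beta$ or $t$ to $\xi$ only renumbers its rows or columns, and $\beta\Z+t\Z=(t/q)\Z$. So it is enough to consider $0<\xi<t/q$. Then $\xi+j\beta=s_j$ lies in $(\kappa(j)t,(\kappa(j)+1)t)$, and the operator is $c\mapsto(f_{\kappa(j)}(s_j))_j$. It intertwines the shift by $p$ with the shift by $q$, and Fourier series turn it into multiplication by $M(t,\xi,\cdot)$ from $L^2(\T;\CC^p)$ to $L^2(\T;\CC^q)$. If $M$ is injective on the compact set $[0,t/q]\times\T$, then \eqref{RS} holds and we have a frame.
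\end{proof}

\section{Frame property on a hyperbola}\label{Shyp}

Here we prove Theorem \ref{hyp}, so we assume that $q\geq p+2$.

\subsection{Two lemmas}
The main step is the following statement. It is essential that $\xi$ is an arbitrary complex number.

\begin{lemma}\label{key}
There is $T>0$ such that no triple $(t,\xi,z)\in\CC^2\times\CC^*$ with $\Re t>T$ is singular.
\end{lemma}

Its proof is given at the end of the section. The second lemma is a classical fact that goes back to Hartogs.

\begin{lemma}\label{hartogs}
Let $\Gamma\subset\CC^2$ be an irreducible analytic curve which does not meet $U\times\CC$ for some non-empty open set $U\subset\CC$. Then the first coordinate is constant on $\Gamma$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is the zero set of an entire function $D(t,\xi)$. The set $\Omega=\{t:D(t,0)\neq0\}$ contains $U$, so its complement is discrete. For $t\in\Omega$ and small $\xi$ write $1/D(t,\xi)=\sum_nb_n(t)\xi^n$. The functions $n^{-1}\log|b_n|$ are subharmonic in $\Omega$ or identically $-\infty$. By the Cauchy estimates they are locally uniformly bounded above. Such a sequence either tends to $-\infty$ locally uniformly or has a subsequence convergent in $L^1_{\rm loc}(\Omega)$, see \cite[Theorem 4.1.9]{Hor}. The second case is impossible, because the sequence tends to $-\infty$ on $U$. So for $t\in\Omega$ the series converges for all $\xi$, and $D(t,\cdot)$ has no zeros. Hence the connected set $\Gamma$ lies over the discrete set $\CC\setminus\Omega$.
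\end{proof}

\subsection{Proof of Theorem \ref{hyp}. Step 1}\label{step1}
Take $(f_0,c_1,\dots,c_p)\in\EE\times\CC^p$ as the unknown and define $f_1,\dots,f_p$ by \eqref{S1}. A triple is singular if and only if the finite linear system
\begin{equation}\label{finite}
f_{\kappa(j)}(s_j)=0\quad(0\leq j<q),\qquad f_p(\cdot+pt)=zf_0
\end{equation}
has a non-zero solution, since the remaining $f_k$ are then given by \eqref{S3}. The coefficients of this system are entire functions of $t$ and $\xi$. Writing the last equation as $z_0f_p(\cdot+pt)=z_1f_0$, we let $z=z_1/z_0$ range over the Riemann sphere $\widehat\CC$. The set $V\subset\CC^2\times\widehat\CC$ where \eqref{finite} has a non-zero solution is defined by the vanishing of minors, so it is analytic.

\subsection{Step 2}\label{step2}
Let $Y$ be an irreducible component of $V$ which contains a point with $z\in\CC^*$. We claim that $t$ is constant on $Y$.

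The set $Y\cap\{z\in\{0,\infty\}\}$ is a proper analytic subset of $Y$, so it is nowhere dense in $Y$. By Lemma \ref{key} it contains the relatively open set $Y\cap\{\Re t>T\}$, which is therefore empty. The projection $\CC^2\times\widehat\CC\to\CC^2$ is proper. By Remmert's theorem the image of $Y$ is an irreducible analytic subset of $\CC^2$. This image misses $\{\Re t>T\}$, so it is a point or a curve. The claim now follows from Lemma \ref{hartogs}.

\subsection{Step 3}
By Lemma \ref{key} all admissible singular triples lie in the compact set $[0,T]^2\times\T$. This set meets only finitely many components of $V$, and $t$ is constant on each of them. By Proposition \ref{crit} the frame property fails for only finitely many values of $\alpha=1/t$. \qed

\subsection{Proof of Lemma \ref{key}. Step 1. Reflection}
Suppose that there is a sequence of singular triples with $\tau:=\Re t\to+\infty$. We suppress its index. The symbols $\to$, $o(\cdot)$ and $\asymp$ refer to this sequence, and we pass to subsequences freely.

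We first show that we may assume
\begin{equation}\label{right}
\Re\xi\geq\frac{\tau}{2q}.
\end{equation}
Condition \eqref{S2} says that $f_k(\xi+nt/q)=0$ whenever $p$ divides $n$ and $kq\leq n<(k+1)q$. Choose an integer $b$ with $bq\equiv1\pmod p$. For such a pair $(k,n)$, the pair $(b-1-k,\,bq-1-n)$ has the same properties. It follows that the functions
$$
\tilde f_k(s)=f_{b-1-k}(bt-s)
$$
satisfy \eqref{S1}, \eqref{S2}, \eqref{S3} for the triple $(t,\,t/q-\xi,\,1/z)$, with $m(-s)$ in place of $m(s)$. The function $m(-s)$ is again of the form \eqref{m}, and one of the numbers $\xi$, $t/q-\xi$ satisfies \eqref{right}.

From \eqref{sj} and \eqref{right} we obtain
\begin{equation}\label{far}
\Re\bigl(s_j-\kappa(j)t\bigr)\geq\frac{\tau}{2q}\to+\infty,\qquad j\in\Z.
\end{equation}
The function $m$ has no zeros with large real part. So if $f_{k-1}=0$ and $\tau$ is large, then \eqref{S1} and \eqref{S2} give $c_k=0$ and $f_k=0$. Then all subsequent functions vanish, and by \eqref{S3} the whole solution is zero. Thus we may assume that $f_k\neq0$ for all $k$.

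\subsection{Step 2. Dominant terms}
The \emph{terms} of a function $f(s)=\sum_ly_le^{\lambda_ls}$ at a point $s$ are the numbers $y_le^{\lambda_ls}$. Let $|f|_s$ be the largest of their moduli. We only need the functions $f_0,\dots,f_p$ and the points $s_0,\dots,s_q$, $t,2t,\dots,pt$, so we may assume that all the corresponding ratios $|y_le^{\lambda_ls}|/|f|_s$ converge. Let $I(f,s)$ be the set of those $l$ for which the limit is positive. It is not empty, and it has the following properties.
\begin{enumerate}
\item[(a)] If $\Re(s'-s)\to+\infty$, then $\max I(f,s)\leq\min I(f,s')$.
\item[(b)] If $\Re(s'-s)$ is bounded, then $I(f,s)=I(f,s')$.
\item[(c)] If $f(s)=0$, then $I(f,s)$ has at least two elements.
\end{enumerate}
Indeed, if $l\in I(f,s)$ and $l'<l$ in case (a), then at the point $s'$ the term with number $l'$ is negligible compared to the term with number $l$. Properties (b) and (c) are immediate.

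Put
$$
\nu_j=\min I(f_{\kappa(j)},s_j),\qquad 0\leq j\leq q.
$$
By (c) we have $\nu_j<N$. By \eqref{S3} the terms of $f_p$ at $s_q=s_0+pt$ are $z$ times the terms of $f_0$ at $s_0$. Therefore
\begin{equation}\label{period}
\nu_q=\nu_0.
\end{equation}
Properties (a) and (c) show that
\begin{equation}\label{gain}
\nu_{j+1}\geq\nu_j+1\qquad\text{if }\ \kappa(j+1)=\kappa(j).
\end{equation}

\subsection{Step 3. Passing a knot}
Now let $0\leq j<q$ and $\kappa(j+1)=\kappa(j)+1=:k$. Write $f=f_{k-1}$ and $f^*=f_k$. We claim that
\begin{equation}\label{knot}
\nu_{j+1}\geq\max I(f^*,kt)\geq\min I(f,kt)-1.
\end{equation}
The first inequality follows from (a) and \eqref{far}. To prove the second one, put $R=\max(|f|_{kt},|f^*|_{kt})$. By \eqref{S1} the terms of $f^*$ and $f$ at $kt$ differ by $c_ka_l$. If the inequality fails, then some $l$ lies strictly between $\max I(f^*,kt)$ and $\min I(f,kt)$. Both terms with this number are $o(R)$, and $a_l\neq0$, so $c_k=o(R)$. But then all terms of $f$ and $f^*$ differ by $o(R)$, and $I(f,kt)=I(f^*,kt)$. This contradiction proves \eqref{knot}.

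We may assume that
\begin{equation}\label{dj}
d_j:=\Re(s_j-kt)=\Re\xi+\frac{r_j-q}{q}\,\tau
\end{equation}
has a finite or infinite limit. There are three cases.

\smallskip
\emph{Case 1: $d_j\to-\infty$.} By (a) and (c), $\min I(f,kt)\geq\nu_j+1$. So \eqref{knot} gives $\nu_{j+1}\geq\nu_j$.

\smallskip
\emph{Case 2: $d_j$ is bounded.} By (b), $\min I(f,kt)=\nu_j$. So \eqref{knot} gives $\nu_{j+1}\geq\nu_j-1$.

\smallskip
\emph{Case 3: $d_j\to+\infty$.} Let $u_l$ and $u_l^*$ be the terms of $f$ and $f^*$ at $s_j$, and now let $R=\max(|f|_{s_j},|f^*|_{s_j})$. We have
$$
u_l^*-u_l=c_ka_le^{\lambda_l(s_j-kt)}.
$$
For $l=N$ this number has modulus at most $2R$. Since $d_j\to+\infty$, it follows that
\begin{equation}\label{close}
u_l^*-u_l=o(R),\qquad l<N.
\end{equation}
By (a),
\begin{equation}\label{below}
\max I(f^*,s_j)\leq\nu_{j+1}<N.
\end{equation}
Together with $\nu_j<N$ this gives
$$
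\max_{l<N}|u_l|\asymp|f|_{s_j},\qquad \max_{l<N}|u_l^*|\asymp|f^*|_{s_j}.
$$
The larger of the two maxima is thus comparable to $R$, and by \eqref{close} both of them are. Hence $|u^*_{\nu_j}|=|u_{\nu_j}|+o(R)\asymp R$, that is, $\nu_j\in I(f^*,s_j)$. Now \eqref{below} gives $\nu_{j+1}\geq\nu_j$.

\subsection{Step 4. Summation over a period}
Since $\kappa(0)=0$ and $\kappa(q)=p$, inequality \eqref{gain} applies to exactly $q-p$ of the indices $j=0,\dots,q-1$. The residues $r_0,\dots,r_{q-1}$ are distinct, so any two of the numbers \eqref{dj} differ by at least $\tau/q$. Therefore Case 2 occurs at most once. Summing up, we get
$$
\nu_q-\nu_0\geq q-p-1\geq1,
$$
which contradicts \eqref{period}. \qed

\section{Frame set of an odd window}\label{Sodd}

To prove Theorem \ref{odd} we show that only finitely many hyperbolas matter near a given point of $\Pi$. We follow the treatment of irrational densities and large denominators in \cite{BKL}. We give the details because we need the result locally uniformly in $(\alpha,\beta)$.

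\subsection{A block of full rank}

\begin{lemma}\label{block}
Let $t,\beta>0$, and let $\chi:\{0,\dots,J\}\to\{0,\dots,K\}$ be a non-decreasing surjection with $J-K\geq N-1$. Define $f_1,\dots,f_K$ by \eqref{S1}. Then the linear map
$$
A(t,\beta,\xi):\ (f_0,c_1,\dots,c_K)\mapsto\bigl(f_{\chi(j)}(\xi+j\beta)\bigr)_{j=0}^J
$$
is injective on $\EE\times\CC^K$ for all $\xi\in\CC$ outside a discrete set.
\end{lemma}

\begin{proof}
The minors of $A$ are entire functions of $\xi$, so it is enough to find one $\xi$ for which $A$ is injective. Pass to the unknowns $F_k(s)=f_k(s+\xi)$ and $c_k'=c_ke^{\lambda_N(\xi-kt)}$. As $\xi\to+\infty$, the map $A$ tends to the map $(F_0,c')\mapsto(F_{\chi(j)}(j\beta))_j$, where now
$$
F_k(s)-F_{k-1}(s)=c_k'a_Ne^{\lambda_Ns}.
$$
It remains to show that the limit map is injective. Take an element of its kernel, with $F_0(s)=\sum y_le^{\lambda_ls}$. The function
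$$
F_k(s+\beta)-e^{\lambda_N\beta}F_k(s)=\sum_{l<N}y_l\bigl(e^{\lambda_l\beta}-e^{\lambda_N\beta}\bigr)e^{\lambda_ls}
$$
does not depend on $k$. It vanishes at $s=j\beta$ whenever $\chi(j)=\chi(j+1)$, so it has at least $N-1$ real zeros. Descartes' rule, applied to its real and imaginary parts, gives $y_l=0$ for $l<N$. Thus every $F_k$ is a multiple of $e^{\lambda_Ns}$. Since every $F_k$ has a zero, they all vanish.
\end{proof}

\subsection{Proof of Theorem \ref{odd}. Step 1}
Fix $(\alpha_0,\beta_0)\in\Pi$ and put $t_0=1/\alpha_0$, so that $\beta_0<t_0$. Choose $x\in(0,t_0)$ such that $x+j\beta_0\notin t_0\Z$ for all $j$, and let $\chi(j)$ be the integer part of $(x+j\beta_0)/t_0$. Fix $J$ so large that $J-\chi(J)\geq N-1$.

By Lemma \ref{block} the map $A(t_0,\beta_0,\xi)$ is injective for some real $\xi$ arbitrarily close to $x$. By continuity there are a compact neighbourhood $U\subset\Pi$ of $(\alpha_0,\beta_0)$ and an open interval $\Delta$ with the following property. For $(\alpha,\beta)\in U$, $t=1/\alpha$ and $\xi\in\Delta$, the map $A(t,\beta,\xi)$ is injective and
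$$
\chi(j)t<\xi+j\beta<(\chi(j)+1)t,\qquad 0\leq j\leq J.
$$

\subsection{Step 2}
Let $(\alpha,\beta)\in U$. Assume that $\alpha\beta$ is either irrational or a reduced fraction $p/q$ with $t/q<|\Delta|$. We show that $\G(h;\beta,\alpha)$ is a frame. Proposition \ref{GRS} applies: the function $h$ is continuous because $\sum a_l=0$, it decays exponentially, and $\hat h$ has only finitely many zeros.

Let $c$ be bounded, and let $\sum_nc_nh(s-nt)$ vanish on $\xi+\beta\Z$. By our assumption this progression meets $\Delta+kt$ for a sequence of integers $k\to-\infty$. For each such $k$ we apply the injectivity of $A$ to the functions \eqref{pieces} shifted by $kt$, and obtain $f_k=0$. Next, if $f_{k-1}=0$, then $f_k(s)=c_km(s-kt)$. This function has a zero in $(kt,(k+1)t)$, because $\beta<t$. Since $m\neq0$ on $(0,\infty)$, we get $c_k=0$ and $f_k=0$. Hence all $f_k$ vanish and $c=0$.

\subsection{Step 3}
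We have shown that $U\setminus\F(g)$ lies on finitely many hyperbolas $\alpha\beta=p/q$. Those with $q=p+1$ belong to $\HH$. By Theorem \ref{hyp} each of the others contains only finitely many points outside $\F(g)$. So the set $E(g)=\Pi\setminus(\HH\cup\F(g))$ has the stated properties. Finally, $g$ is odd and belongs to $M^1(\R)$, so $\F(g)\subset\Pi\setminus\HH$ by the results quoted in the introduction. \qed

\section{Other results}\label{Sother}

\subsection{Commensurable poles (Theorem \ref{arith})}
If $\alpha\beta=p/q$ and $t=1/\alpha$, then $\beta=pt/q$. So Theorem \ref{arith} follows from Theorem \ref{odd}, Proposition \ref{crit} and the next lemma.

\begin{lemma}\label{alg}
Let $q\geq p+2$, let all $a_l$ be algebraic, and let all $w_l$ belong to $w\Z$, $w>0$. If $(t,\xi,z)$ is singular, then $e^{2\pi wt}$ is algebraic.
\end{lemma}

\begin{proof}
Put $Q=e^{2\pi wt/q}$ and $X=e^{2\pi w\xi}$. Every pair $(Q,X)\in(\CC^*)^2$ arises in this way. In the basis $e^{\lambda_ls}$ the coefficients of \eqref{finite} are Laurent polynomials in $Q,X,z$ with algebraic coefficients. So the singular triples correspond to an algebraic subset of $(\CC^*)^3$ defined over $\overline{\Q}$. By Chevalley's theorem its projection to the $Q$-axis either is a finite set of algebraic numbers or has finite complement. The second case is impossible, since by Lemma \ref{key} this projection is bounded.
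\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{Scor}
Let $P(u)=\prod_l(u+v_l^2)$. The function $g(x)=x/P(x^2)$ is odd and integrable, and its residues at $\pm iv_l$ are equal to $1/(2P'(-v_l^2))$. Hence
$$
m(s)=(-1)^{d-1}\sum_{l=1}^d\frac{\Phi_s(v_l^2)}{\prod_{n\neq l}(v_l^2-v_n^2)},\qquad \Phi_s(u)=\cosh(2\pi s\sqrt u).
$$
The sum is a divided difference of $\Phi_s$ at positive nodes. For $s>0$ all Taylor coefficients of $\Phi_s$ are positive, so $m(s)\neq0$.

If the $v_l$ are rational, then Theorem \ref{arith} applies with a rational $w$. Suppose that $(\alpha,\beta)\in E(g)$ and that $\alpha$ or $\beta$ is algebraic. Since $\alpha\beta\in\Q$, the number $\beta$ is algebraic. Then $e^{2\pi w\beta}$ is a value of $(-1)^{-2iw\beta}$, and it is transcendental by the Gelfond--Schneider theorem \cite{Ba}. This contradicts Theorem \ref{arith}. \qed

\subsection{Windows without exceptional points (Theorem \ref{exact})}
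Write the window as $g_1+\vartheta g_2$, where $g_1$ is given by \eqref{ghosh}, and let $\vartheta\in\CC\setminus\R$. By Section \ref{Scor} the functions \eqref{m} corresponding to $g_1$ and $g_2$ are real and have no positive zeros. So $g_1+\vartheta g_2$ satisfies the assumptions of Theorem \ref{odd}, with $N=8$.

Fix coprime $p,q$ with $q\geq p+2$. Let $W\subset\CC^2\times\CC^*\times(\CC\setminus\R)$ be the set of points $(t,\xi,z,\vartheta)$ such that $(t,\xi,z)$ is singular for $g_1+\vartheta g_2$. As in Section \ref{step1}, this set is analytic. We call a point of $W$ admissible if the triple $(t,\xi,z)$ is admissible. By Theorem \ref{odd} and Proposition \ref{crit} it suffices to show that the values of $\vartheta$ at the admissible points form a set of area zero.

\smallskip
\emph{Step 1. For fixed $\vartheta$, an admissible singular triple is an isolated point of the set $V$ from Section \ref{step1}.}
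Let $Y$ be a component of $V$ through this triple. By Section \ref{step2} the coordinate $t$ is constant on $Y$. By Lemma \ref{block} with $\beta=pt/q$, $\chi=\kappa$ and $J=Nq$, the singular triples with this $t$ have $\xi$ in a discrete set. They are dense in $Y$, so $\xi$ is constant on $Y$ as well.

For these $t$ and $\xi$ consider the space of one-sided sequences $(f_k)_{k\geq0}$ satisfying \eqref{S1} and \eqref{S2}. If $j$ is the last index with $\kappa(j)=k$, then $r_j\geq q-p$, so $s_j>kt$ and $m(s_j-kt)\neq0$. Thus $f_{k-1}$ determines $f_k$, and the space has dimension at most $N$. By \eqref{S3} the number $z$ is an eigenvalue of the operator $(f_k)\mapsto(f_{k+p}(\cdot+pt))$ on this space. So $z$ takes finitely many values on $Y$, and $Y$ is a point.

\smallskip
\emph{Step 2.}
By Step 1 the dimension of $W$ at an admissible point is at most one. Hence the admissible points lie in the union of a countable set and countably many holomorphically embedded discs contained in $W$. If one of the functions $t,\xi,z$ is not constant on such a disc, then the admissible points form a subset of area zero in the disc. The image of this subset under the holomorphic function $\vartheta$ also has area zero.

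It remains to exclude a disc on which $(t,\xi,z)$ is a fixed admissible triple. Let $M_1$ and $M_2$ be the matrices $M(t,\xi,z)$ for $g_1$ and $g_2$. By Proposition \ref{crit} the $p\times p$ minors of $M_1+\vartheta M_2$ vanish for infinitely many $\vartheta$, so they vanish identically. Looking at the coefficients of $\vartheta^0$ and $\vartheta^p$, we see that neither $M_1$ nor $M_2$ is injective. So the triple is singular for both $g_1$ and $g_2$. Lemma \ref{alg} with $w=1$ and $w=\sqrt2$ shows that $e^{2\pi t}$ and $(e^{2\pi t})^{\sqrt2}$ are both algebraic. Since $t>0$, this contradicts the Gelfond--Schneider theorem. \qed

\subsection{A counterexample (Proposition \ref{example})}
Let $P(u)=(u+1)(u+4)(u+9)$ and
$$
g(x)=\frac{x(x^2-\rho)}{P(x^2)},\qquad \rho>0.
$$
As in Section \ref{Scor}, $m(s)$ is up to sign a divided difference of $(u+\rho)\Phi_s(u)$. So $g$ satisfies the assumptions of Theorem \ref{odd}. For $r=1,3$ put
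$$
S_r(\alpha)=\sum_{n\in3\Z+1}\frac{(\alpha n)^r}{P(\alpha^2n^2)}.
$$
As $\alpha\to\infty$, we have $\alpha^{6-r}S_r(\alpha)\to1-2^{r-6}+4^{r-6}-5^{r-6}+\dots>0$. Fix $\alpha$ for which both sums are positive, and take $\rho=S_3(\alpha)/S_1(\alpha)$ and $\beta=1/(3\alpha)$. Then
$$
\sum_{k\in\Z}g\Bigl(j\alpha-\frac k\beta\Bigr)=0
$$
for $j\equiv1\pmod3$ by the choice of $\rho$, and for the other $j$ because $g$ is odd.

Suppose that $\G(g;\alpha,\beta)$ is a frame. By continuity, \eqref{RS} with $\varphi=g$ then holds at $\xi=0$ for all finitely supported $c$. Let $c_k=1$ for $|k|\leq K$ and $c_k=0$ otherwise. Since $g(x)=O(|x|^{-3})$, the inner sum in \eqref{RS} is $O\bigl((1+\bigl||j|-3K\bigr|)^{-2}\bigr)$. So the left-hand side stays bounded as $K\to\infty$, while the right-hand side equals $2K+1$. This is a contradiction. As $\alpha\beta=1/3$, we conclude that $(\alpha,\beta)\in E(g)$. \qed

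\end{document}
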